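# The rainbow connection number of a k-connected graph is at most n/k + O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $C$ such that every $k$-connected graph on $n$ vertices has rainbow connection number at most $n/k+C$. This confirms a conjecture of Li, Liu, Chandran, Mathew and Rajendraprasad, and is best possible up to the value of $C$.

## 1. Introduction

A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. The *rainbow connection number* $rc(G)$ is the least number of colours in a colouring in which every two vertices are joined by a rainbow path. For a $k$-connected graph of order $n$, the best previous bounds known to us are:

* $rc(G)\le (2+\epsilon)n/k+23/\epsilon^2$ for $0<\epsilon<1$, by Chandran, Mathew and Rajendraprasad [4], published in [8];
* $rc(G)\le 3n/(k+1)+3$, by Chandran, Das, Rajendraprasad and Varma [3];
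* $rc(G)\le 3(n+1)/5$ for $k=3$, by Li and Shi [9];
* $rc(G)\le\lceil n/2\rceil$ for $k=2$, by Li et al. [8] and Ekstein et al. [6].

It was conjectured in [4, 8] that $rc(G)\le n/k+O(1)$. This was proved for chordal graphs and graphs of girth at least 7 [4, 8]. Lo [10] proved it for maximal planar graphs, and for $k\in\{3,4\}$ when the diameter is $n/k-O(1)$. To our knowledge, even the asymptotic form was open for every $k\ge3$. We prove the conjecture, with a constant independent of $k$.

**Theorem.** *There is an absolute constant $C$ such that, for every $k\geq 1$, every $k$-connected graph $G$ on $n$ vertices satisfies $rc(G)\le n/k+C$.*

There are $k$-connected graphs of arbitrarily large order with diameter $(n-2)/k+1$ (see [6]), so only $C$ can be improved. Our $C$ is very large and we do not estimate it.

**Outline.** Each vertex supplies $1/k$ of a colour. We build a dominating skeleton from long ears. An edge of an ear is supplied with half a colour, and with strictly more unless $G$ looks locally like a narrow tube. Where the skeleton is complicated, this surplus and the sharing of colours between ears pay for all errors. The rest of $G$ consists of chains of cycles made of tubes, which we colour with no loss per cycle.

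We borrow the packing of balls from [4], the antipodal colouring of ears from [2, 4], and the breadth-first layering tree from [5]. Lemma 5 is a bounded-length relative of the removable-path theorems of Mader and Okamura (see [11]).

### Conventions

Distances and diameters refer to $G=(V,E)$ unless stated otherwise. Write $N_r(X)$ for the set of vertices within distance $r$ of $X$, and call $\mu(X)=|X|/k$ the *mass* of $X$. The length of a path $P$ is $|P|$. The multigraph $G/S$ is obtained by identifying $S$ to one vertex, its *root*. "Bounded" means bounded independently of $G$ and $k$. Put

$$\tau=200,\quad \varepsilon=1/\tau,\quad u=6\tau,\quad w=4u,\quad \rho=30u,\quad h=100u,$$

$$t_i=100h\cdot200^i,\quad C_0=t_{200},\quad D=3(C_0+2h)+2,\quad K=10^6D^2,\quad R=216DK.$$

We use two kinds of colours. *Own* colours belong to one part of the construction and will be counted. *Palette* colours are shared between parts; there will be boundedly many disjoint palettes, each of bounded size.

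To *buy* an edge is to give it an own colour used nowhere else, overriding any other assignment. Buying never destroys a rainbow path, and bought edges may be contracted when looking for rainbow paths.

## 2. Tools

**Lemma 1** (Basavaraju et al. [1]). *A connected bridgeless graph of radius $r$ has $rc\le r(r+2)$.*

For multigraphs this gives $rc\le(2r+1)(2r+3)$: delete loops, subdivide every edge, and give each edge the colour of one of its halves.

Let $\beta$ denote the cycle rank. A *handle* on a graph, called the *core*, is a path or cycle that meets the core only at its ends. Different handles are internally disjoint.

**Lemma 2.**

(a) *Suppose a cycle is coloured in cyclic order $1,\dots,y,\ast,1,\dots,y,\ast$, where each $\ast$ is a possibly empty sequence of colours that occur only once. Then it is rainbow connected.*

(b) *Let $\Gamma$ have $e$ edges and consist of a connected bridgeless core and $a$ handles, each of length at least $t$. Then $\Gamma$ can be coloured with at most $(e+\beta(\Gamma)-at)/2$ own colours and the first $t$ colours of a common handle palette, so that:*

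* *the core is rainbow connected, using own colours that appear on no handle;*
* *any collection of handles, from any number of such graphs, becomes rainbow connected when all their ends are identified.*

*Proof.* (a) If one arc between two vertices repeats a colour, then the other arc lies between the two edges of that colour, and so is rainbow.

(b) By (a), a cycle of length $\ell$ needs at most $(\ell+1)/2$ colours. Colour a cycle of the core, contract it, and repeat with new colours. This rainbow connects the core, because a path passes through a contracted vertex at most once.

On a handle of length $\ell$, put $c=\lceil(\ell-t)/2\rceil$ new colours on the first $c$ edges, and repeat them in the same order on the last $c$ edges. Colour the middle edges with the palette, in order. The count follows.

Two vertices of one handle are connected by (a). Consider vertices on different handles. A vertex not interior to the middle part reaches an end without palette colours, and every vertex has a rainbow path to some end. If both vertices are in middle parts, the one with the earlier position in the palette goes backwards and the other goes forwards. ∎

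**Lemma 3.** *Let $\Gamma$ be a connected bridgeless multigraph, and let $\Sigma\neq\emptyset$ contain every vertex lying in two blocks, where loops count as blocks. Then $\Gamma$ consists of a connected bridgeless core containing $\Sigma$ and at least $(\beta(\Gamma)-|\Sigma|)/4$ handles. Each end of a handle lies in $\Sigma$ or has degree at least 3.*

*Proof.* Suppress the vertices of degree 2 outside $\Sigma$, and choose a root in $\Sigma$. The *top* of a block is its vertex nearest the root.

In each non-loop block take an edge $zz'$, where $z$ is the top, and an $st$-numbering from $z$ to $z'$ [7]. This is a linear order with first vertex $z$ and last vertex $z'$ in which every other vertex has an earlier and a later neighbour. Orient this one edge from $z'$ to $z$, and all other edges forwards.

Each non-root vertex is a non-top vertex of exactly one block. Let it choose, uniformly and independently, one in-edge and one out-edge in that block. Following chosen edges forwards or backwards leads to the root. Hence the chosen edges form a strongly connected, and so bridgeless, spanning subgraph.

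Call an edge *forced* if it is the only option in one of these choices. A vertex outside $\Sigma$ has degree at least 3, so it forces at most one edge. A vertex of $\Sigma$ forces at most two, and the root forces none. Thus at least $\beta(\Gamma)-|\Sigma|$ edges are unforced. Each is unchosen with probability at least $1/4$. Take the unchosen edges as handles. ∎

We shall repeatedly use that a shortest path contains at most $2r+1$ vertices of any ball of radius $r$.

**Lemma 4.** *Suppose every vertex of a multigraph is within distance $r$ of $o$. If there are $j\le4$ edge-disjoint $v$–$o$ paths, then there are $j$ such paths whose total length is bounded in terms of $r$.*

*Proof.* Use shortest augmenting paths. If the current paths have total length $\ell$, every vertex is joined by at most $r$ unused edges to $o$ or to a vertex of these paths. Unused edges are available in both directions. So a shortest augmenting path has at most $(2r+1)(\ell+1)$ vertices. ∎

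**Lemma 5.** *Let $G$ be 4-edge-connected and let $N_r(S)=V$. Let $\mathcal Z$ be a family of edge-disjoint paths of length at most $r$ with ends in $S$. Assume:*

(H) *Every path in $G-S$, possibly trivial, that joins two different members of $\mathcal Z$ contains two vertices with disjoint paths to $S$ of length at most $r$ in $G-E(\mathcal Z)$.*

*Then the members can be replaced by edge-disjoint paths with the same ends, forming a family $\mathcal Z'$, so that every new edge has an end outside $S$ and $(G-E(\mathcal Z'))/S$ is connected and bridgeless. Its radius and the lengths of the new paths are bounded in terms of $r$.*

*Proof.* Let $G_0=G-E(\mathcal Z)$. Let $Y\supseteq S$ correspond to the 2-edge-connected component of the root in $G_0/S$.

*One path $Z$.* An edge leaving $Y$ belongs to $Z$ or is a bridge of $G_0/S$. These bridges cut off disjoint sets, and each such set meets $Z$ because $G$ is bridgeless. So $Y$ has at most $2|Z|+1$ neighbours.

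Let $v\notin Y$. Lemma 4 in $G/Y$ gives four edge-disjoint paths of bounded length from $v$ to $Y$. Let $X$ be the set of their vertices outside $Y$. If $Z$ meets $X$, replace the part of $Z$ between its first and last vertices in $X$ by a route through $v$ along at most two of the four paths, and delete cycles. Of the retained old edges, only the one entering $X$ and the one leaving $X$ can lie on the four paths. If such an edge does, use its path for the route.

Two of the four paths are now edge-disjoint from $Z$, and no edge inside $Y$ has been added to $Z$. So the new set $Y$ contains the old one and $v$. A bounded number of these steps absorbs all neighbours of the original $Y$. After $r$ such rounds $Y=V$, and $|Z|$ is still bounded. The radius is bounded because the balls of radius $r$ about the root and the vertices of $Z$ cover $(G-E(Z))/S$.

*General case.* Each component of $G-Y$ meets at most one member. Otherwise a shortest path in $G-Y$ between different members lies in one component of $G_0-Y$. That component sends at most one edge of $G_0$ to $Y$, contradicting (H).

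Apply the first case to each $Z$, with $S$ replaced by the complement of the union of the components of $G-Y$ that meet $Z$. Then $(G-E(\mathcal Z'))/Y$ is connected and bridgeless, with bounded radius. The connected bridgeless graph $G_0[Y]/S$ is untouched, so it remains to bound its radius.

Let $M$ be the set of vertices within distance $r$ of $S$ in $G_0$. By (H), each component of $G-M$ meets at most one member. Every vertex of that component is within distance $r$, in $G_0$, of $M$ or of that member. Hence a shortest path in $G_0$ from a vertex of $Y$ to $M$ has bounded length. Shortest paths in $G_0$ from $Y$ to $S$ stay in $Y$, which finishes the proof. ∎

## 3. Tubes and the skeleton

The theorem is trivial for $k=1$ and known for $k=2$ [6, 8]. By Lemma 1, we may assume from now on that **$k\ge3$ and $G$ has radius greater than $R$**. Then every nonempty set of diameter less than $R$ has at least $k$ neighbours outside it. Also $\mu(N_r(v))\ge r$ for $r\le R$, since the spheres about $v$ are separators.

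A *tube* of length $\ell$ is a sequence of disjoint sets $L_0,\dots,L_\ell$, its *sections*, together with a path $q_0\dots q_\ell$, its *axis*, such that:

* $q_i\in L_i$, and $L_i$ has diameter at most $w$;
* for $0<i<\ell$, all neighbours of $L_i$ lie in $L_{i-1}\cup L_i\cup L_{i+1}$.

Its *interior* is $L_1\cup\dots\cup L_{\ell-1}$. The *depth* of a section is its index counted from a specified end. Three facts are immediate.

* **(T1)** $|L_i|+|L_{i+2}|\ge k$. So four consecutive sections have mass at least 2, and the tube has mass at least $\ell/2-1$.
* **(T2)** If a set of diameter at most $d$ meets $L_i$, where $d\le i\le\ell-d$, then it lies in $L_{i-d}\cup\dots\cup L_{i+d}$. So any set of diameter at most $d$ meets at most $2d+1$ sections.
* **(T3)** Two visits of a geodesic to one section are at most $w$ steps apart.

**Lemma 6.** *Let $A\subseteq V$ be nonempty, let $U$ be a component of $G[\{v:d(v,A)\ge h\}]$, and let $x,y\in U$ be at distance exactly $h$ from $A$. There is an $x$–$y$ path $Q$ in $N_{14u}(U)$, with each edge labelled smooth or rough, such that:*

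1. *every $F\subseteq E(Q)$ satisfies $\mu(N_\rho(F))\ge |F|/2+\varepsilon\, r(F)$, where $r(F)$ is the number of rough edges in $F$;*
2. *any vertex-disjoint subpaths consisting of smooth edges are the axes of pairwise disjoint tubes;*
3. *if $k=3$, all edges are rough.*

*Proof.* Let $Q_0=q_0\dots q_\ell$ be a shortest $x$–$y$ path in $G[U]$, and let $g$ be the distance from $x$ in $G[U]$. Define disjoint sets
$$L_i=\{v\in U: g(v)=i,\ d(v,q_i)\le2u\}.$$

Put $i_0=0$. While $i_j<\ell$, let $i_{j+1}$ be the last index $i$ with $d(q_{i_j},q_i)\le\tau$. The vertices $x_j=q_{i_j}$ other than $y$ are *marks*. They are pairwise at distance at least $\tau$.

A *spur* is a vertex at distance at least $u$ from $Q_0$. A mark is *rough* if there is a spur within distance $6u$ of it, and *smooth* otherwise.

*Smooth marks.* Let $x_j$ be smooth. Then $d(x_j,A)>h+5u$, since otherwise $6u$ steps towards $A$ would reach a spur. Hence $N_{5u}(x_j)\subseteq U$, $5u<i_j<\ell-5u$, and $i_{j+1}=i_j+\tau$.

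Let $|i-i_j|\le\tau$, and let $v$ be a neighbour of $L_i$. Then $d(v,x_j)\le 3u$, so $v$ is not a spur, and $d(v,q_a)<u$ for some $a$. The corresponding geodesic lies in $U$, so $|g(v)-a|<u$. Thus $v\in L_{g(v)}$, where $|g(v)-i|\le1$. So these sets $L_i$ satisfy the tube condition.

*Reserved sets.* A smooth mark $x_j$ reserves the sets $L_i$ with $i_j-\tau/2\le i<i_j+\tau/2$. By (T1), their total mass is at least $\tau/2$. If $k=3$, any two nonconsecutive ones have at least three vertices in total, since they enclose the sections between them. So at most two are singletons, and the mass is at least $(2\tau-2)/3\ge\tau/2+1$.

A rough mark reserves the ball of radius $\tau/2-1$ about it, which has mass at least $\tau/2-1$.

The reserved sets are disjoint. This is clear for two marks of the same type. If the ball of a rough mark $x_{j'}$ met a set reserved by a smooth mark $x_j$, the ball would lie in $U$. Comparing values of $g$ would then give $|i_j-i_{j'}|<\tau$, which is impossible.

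Take a maximal set of spurs pairwise at distance at least $u$, and call them *centres*. Their balls of radius $2\tau$ are disjoint from each other and from all reserved sets. Assign each rough mark to a centre within distance $7u$.

*The walk.* Starting at $x_0$, move as follows until $y$ is reached.

* From a smooth mark $x_j$, follow $Q_0$ to $x_{j+1}$. Give this move the mass reserved by $x_j$.
* Suppose $x_j$ is rough and at least $\tau$ marks of index at least $j$ are assigned to its centre. Go to the last of them by a geodesic, which has length at most $14u$. Give this move the balls reserved by the others. Their mass is at least $(\tau-1)(\tau/2-1)\ge14u$.
* From any other rough mark $x_j$, go to $x_{j+1}$ by a geodesic. Give this move the ball reserved by $x_j$ and a $1/\tau$ share of the ball about its centre. The total mass is at least $\tau/2+1$.

Fewer than $\tau$ moves share any centre's ball, so no mass is used twice. The mass given to a move lies within distance $\rho$ of each vertex of that move. Moves of the first kind receive at least $1/2$ per edge. The other moves, and all moves if $k=3$, receive at least $1/2+\varepsilon$ per edge.

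Let $Q$ be an $x$–$y$ path within the walk, and assign each edge of $Q$ to a move containing it. Label the edge smooth if $k\ge4$ and this move is of the first kind, and rough otherwise. Statements 1 and 3 follow. Disjoint smooth subpaths of $Q$ are disjoint subpaths of $Q_0$, so the sets $L_i$ give statement 2. ∎

### Gates

Fix a vertex $s$ and put $f(v)=d(s,v)$. A *cone at level $i$* is a component of $G[\{f\ge i\}]$, and its *base* is the set of its vertices with $f=i$. The cones form a rooted tree under inclusion, and their bases partition $V$. Every edge leaving a cone is incident with its base.

A cone at level $i$ is a *gate* if its base has diameter at most $D$ and it contains a vertex with $f\ge i+R$.

**Lemma 7.** *Suppose $X$ has diameter at most $d\le C_0+2h$ and separates $v$ from $s$, and $d(v,X)\ge R+d+1$. Then $v$ lies in a gate that is disjoint from $X$ and whose base lies in $N_{d+1}(X)$.*

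*Proof.* Let $i=\max_X f$. Then $f\ge i-d$ on $X$, so $f(v)\ge i+1+R$. The cone at level $i+1$ containing $v$ avoids $X$. A geodesic from any vertex of its base to $s$ therefore meets $X$, and does so within $d+1$ steps. So the base has diameter at most $3d+2\le D$. ∎

### The skeleton

Start with $B=\{s\}$. For a component $U$ of $G[\{v:d(v,B)\ge h\}]$, let $\partial U$ be the set of its vertices at distance exactly $h$ from $B$. Repeat the following operations as long as possible.

**Ear.** If some $\partial U$ contains $x,y$ with $d(x,y)\ge C_0+2h$, take $Q$ from Lemma 6 with $A=V(B)$. Extend both ends by geodesics to $B$, and add to $B$ a path within this walk that has the same ends. This *ear* meets the old $B$ only in its ends, its *feet*, which are at distance at least $C_0$. Label its at most $2h$ edges outside $Q$ rough. These include its first and last edges.

**Stub.** If no ear can be added and some $v$ has $d(v,B)>R+D$, apply Lemma 7 with $X=\partial U$, where $v\in U$. This gives a gate inside $U$ whose base is within distance $D$ of $B$. Add a shortest path from $B$ to this gate. This *stub* has length at most $D$ and ends in the base.

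The final graph $B$ is connected and $N_{R+D}(B)=V$. Different stubs end in the bases of different gates.

Each path $Q$ was at distance at least $h-14u>2\rho$ from the previous skeleton. Hence every set $F$ of ear edges, meeting $m(F)$ ears, satisfies
$$\mu(N_\rho(F))\ge |F|/2+\varepsilon\, r(F)-2h\,m(F).\tag{1}$$

A *strand* is a maximal nontrivial smooth subpath of an ear. The strands are the axes of pairwise disjoint tubes. An edge of a strand is *plain* unless it is among the first or last $D$ edges of that strand. All other edges of $B$ are *junk*. By (T2), the base of a gate is incident with at most $2D+2$ plain edges.

## 4. Pieces

Call a gate *light* if it is $V$, or if it meets $B$ and its base is incident with at most $K$ junk edges. In the second case its base is incident with at most $2K$ edges of $B$.

The *piece* of a light gate is what remains after deleting all light gates properly contained in it. The pieces partition $V$ and form a rooted tree. The base of every cone lies in a single piece. An edge between different pieces joins the base of a light gate to the parent piece.

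A piece is *minor* if it is not the root, has at most one child, and is incident with at most $K^2$ junk edges. The other pieces are *major*. A maximal path of minor pieces in the tree is a *corridor*. The union of a maximal connected set of major pieces is a *district*.

Let $\Omega$ be the union of the districts. An edge of $B$ with exactly one end in $\Omega$ is *crossing*. For a district $\Delta$, put
$$\sigma_\Delta=1+\#\{\text{crossing edges incident with }\Delta\}+\#\{\text{stubs meeting }\Delta\},$$
and let $\sigma=\sum_\Delta\sigma_\Delta$. Let $r$ be the number of rough edges incident with $\Omega$, let $\lambda$ be the number of minor leaves, and let $\nu$ be the number of corridors. Every corridor is entered by a crossing edge, so $\nu\le\sigma$.

**Lemma 8.** $6D\sigma\le\varepsilon r+R(\lambda+1)$.

*Proof.* Let $J$ be the number of junk edges incident with $\Omega$, let $g$ be the number of major pieces, and let $X$ be the number of crossing edges.

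At most $2J/K^2$ pieces are incident with more than $K^2$ junk edges, and fewer pieces branch than are leaves. Each corridor ends in a leaf or at a major child. Therefore
$$g\le1+\lambda+4J/K^2,\qquad \nu\le g+\lambda,\qquad X\le4K\nu.$$

A stub meeting a district either contains one of its crossing edges or lies inside it. In the second case it ends in the base of a gate that is light or whose base is incident with more than $K$ junk edges. So at most $g+2J/K$ stubs lie inside districts, and
$$\sigma\le2g+2X+2J/K\le18K(\lambda+1)+42J/K.$$

A smooth junk edge incident with $\Omega$ is within $D$ edges, along its ear, of a crossing edge or of a rough edge incident with $\Omega$. Each stub has at most $D$ edges. Thus $J\le3D(r+\sigma)$. Substituting gives $\sigma\le36K(\lambda+1)+252Dr/K$, and the lemma follows from the values of $K$ and $R$. ∎

A minor piece has an *entry base*, the base of its gate. Unless it is a leaf, it also has an *exit base*, the base of its child's gate.

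For each corridor, choose a vertex in the last of its entry and exit bases, and follow a geodesic towards $s$ as far as the first of them. This path, directed away from $s$, is the *spine* $P$. It meets each entry or exit base of the corridor in one vertex, called a *port*.

We shall construct coloured subgraphs, called *gadgets*, joined at ports according to the tree of pieces.

## 5. Districts

**Lemma 9.** *Suppose a district $\Delta$ is incident with $e$ ear edges, belonging to $m$ ears. Then it has a gadget, containing $V(B)\cap\Delta$ and the ports at which corridors adjoin $\Delta$, that uses at most*
$$e/2-2hm+2D\sigma_\Delta$$
*own colours. After its bought edges are contracted, the gadget is a core with handles, coloured as in Lemma 2(b), and these ports lie in the core.*

*Proof.* Write $M=m+\sigma_\Delta$. For each component of the tree of pieces with $\Delta$ removed, identify all vertices of $B$ in that component to one *terminal*. Keep only the edges of $B$ incident with $\Delta$. To realise these identifications in $G$, buy a path of length at most $D+1$ from the outer end of each crossing edge to the corresponding port. Also buy all stub edges incident with $\Delta$. This costs at most $(D+1)\sigma_\Delta$.

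Cut the ears at terminals and wherever a later ear or stub is attached. This gives at most $3M$ paths or cycles, called *threads*. For some $1\le i\le200$, at most $3M/200$ threads have length in $[t_{i-1},t_i)$. Put $t=t_i$. The threads shorter than $t$ have total length at most
$$3Mt_{i-1}+3Mt/200=0.03Mt.$$
Buy them, and call the other threads *long*.

Contract the short threads and stub edges to obtain a connected multigraph $\Gamma$. It is bridgeless, because every ear edge lies on a cycle of $B$. Let $\Sigma$ consist of the vertices of $\Gamma$ that contain $s$, a terminal, a stub edge, or at least $C_0$ contracted edges. Since $t\le C_0$, we have $|\Sigma|\le\sigma_\Delta+0.03M$.

We claim that a vertex $z\notin\Sigma$ lies in only one block. View $z$ as a connected subgraph of $B$. It avoids $s$ and all stubs, and has fewer than $C_0$ edges.

The intersection of $z$ with each stage of the construction of $B$ is connected or empty. Indeed, a path in $z$ that leaves a stage and returns to it would contain the whole of the latest ear it uses, and would be too long. Also, $z$ contains at most one foot of each ear. Hence $z$ meets each ear in a single subpath, if at all. By induction on the construction, $B-V(z)$ is connected and no edge of $B$ outside $z$ has both ends in $z$. So $\Gamma-z$ is connected and there is no loop at $z$. This proves the claim.

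An ear meeting $\Delta$ that has no long thread contains a crossing edge or at least $C_0$ edges of short threads. Deleting at most one edge from each ear leaves $B$ connected. Therefore
$$m-\sigma_\Delta-0.03M\le\beta(\Gamma)\le3M.$$

Lemma 3 gives at least $(m-2\sigma_\Delta-0.06M)/4$ handles. Each is a union of long threads. By Lemma 2(b), the number of own colours is at most
$$\frac e2+\frac{3M}2-\frac t8\,(m-2\sigma_\Delta-0.06M)+0.03Mt+(D+1)\sigma_\Delta .$$
The coefficient of $m$ is $1.5-0.0875t\le-2h$, and that of $\sigma_\Delta$ is at most $2D$. ∎

Put $\Omega'=N_{\rho+1}(\Omega)$. By (1), the districts together use at most
$$\mu(\Omega')-\varepsilon r+2D\sigma\tag{2}$$
own colours.

## 6. The structure of a minor piece

Let $\Pi$ be a minor piece with entry base $A$ and exit base $A'$, where $A'=\emptyset$ for a leaf. Put $\Pi^+=\Pi\cup A'$. A path that leaves $\Pi^+$ does so through $A$ or $A'$, and can return only through the same base.

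The plain edges inside $\Pi$ form boundedly many maximal paths, because each end of such a path is incident with a junk edge or with an edge of $B$ leaving $\Pi$. These paths are the axes of disjoint tubes. Delete every section that comes within distance $D+1$ of $A\cup A'$. By (T2), boundedly many sections are deleted.

What remains is a family of at most $q$ tubes, where $q$ is an absolute constant. They lie in $\Pi\setminus\Omega'$, and their interiors contain all but boundedly many vertices of $B\cap\Pi$. Since $N_{R+D}(B)=V$, every vertex of $\Pi^+$ outside these interiors is within distance $R+D$ of one of those exceptional vertices, of an end section, or of $A\cup A'$. So the part of $\Pi^+$ outside the interiors is covered by boundedly many sets of bounded diameter.

Suppose we forget all tubes of length at most $\theta$. Delete the interiors of the other tubes from $G[\Pi^+]$, and make $A$, $A'$ and each end section into a clique. Call the vertex sets of the resulting components *nodes*. By the covering above, every node has diameter in $G$ at most a number $d(\theta)$ depending only on $\theta$. We take $d$ increasing, with $d(\theta)\ge R+\theta$.

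Put $\theta_0=1$ and $\theta_{i+1}=100(q+1)(d(\theta_i)+wK^2)$. For some $i\le q$, no tube has length in $(\theta_i,\theta_{i+1}]$. Fix this $i$ and use $\theta=\theta_i$. From now on, the *tubes of $\Pi$* are those longer than $\theta_{i+1}$. Let $\mu_\Pi$ be their total mass.

The nodes and tubes are the vertices and edges of a connected multigraph $\Gamma_\Pi$. Its *entry* and *exit* nodes contain $A$ and $A'$, respectively. For a leaf, let the exit node be the entry node. By (T3) and the choice of the tubes:

* **(N)** A geodesic between two vertices of a node crosses no tube of $\Pi$, and enters such a tube to depth at most $w$. It stays within distance $D$ of $\Pi^+$, so it meets no tube of another piece.

**Lemma 10.** *$\Gamma_\Pi$ is bridgeless.*

*Proof.* Suppose the tube $L_0,\dots,L_\ell$ is a bridge, with $L_0$ on the entry side. For each positive multiple $j$ of $3w$ with $j\le\ell-R-2w$, apply Lemma 7 to $X=L_j$ and the last vertex of the axis. We obtain more than $K^2$ gates meeting $B$, whose bases lie in the tube and are pairwise disjoint and nonadjacent. None is light, since their bases lie in $\Pi\setminus A$. So each base is incident with a junk edge, contradicting that $\Pi$ is minor. ∎

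Take two edge-disjoint paths in $\Gamma_\Pi$ from entry to exit, with minimum total length. Their union $\Gamma_0$ is a chain of cycles, or a single vertex if entry and exit coincide. There are three cases.

**(I) $\Gamma_\Pi\ne\Gamma_0$.** By Lemma 10, $\Gamma_\Pi$ is obtained from $\Gamma_0$ by successively adding open or closed ears. The last of these is a handle on a bridgeless core that contains the entry and exit nodes.

Represent each tube by its axis. Choose a vertex in each node, and buy geodesics to it from all axis ends and ports in that node. Apply Lemma 2(b) with $t=\theta_{i+1}$. By (T1), this gadget uses at most
$$\mu_\Pi+\tfrac32q+(2q+2)d(\theta_i)-\tfrac12\theta_{i+1}\le\mu_\Pi-R$$
own colours.

**(II) $\Pi$ is a leaf and has no tubes.** Its gadget is just its port, and uses no colours.

**(III) $\Pi$ is not a leaf and $\Gamma_\Pi=\Gamma_0$.** These pieces are treated in Section 7.

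In cases (II) and (III) we also use a second source of mass. If a cone other than $V$ is larger than its base, then its base is a separator and has mass at least 1.

In case (II), the cones containing a vertex of $\Pi$ with maximum $f$ give $R$ such bases in $\Pi$. In case (III), the cones between the entry and exit gates give one such base in $\Pi$ for each spine edge in $\Pi^+$. Call these the *paying bases*. Within a corridor they have distinct levels. A paying base can meet $\Omega'$ only if its level is within $\rho+1$ of the level of an end of the corridor. Hence:

* **(P)** At most $2\rho+4$ paying bases of each corridor meet $\Omega'$.

## 7. Chains of cycles

A *run* is a maximal sequence of consecutive pieces of type (III). We construct one gadget for each run. In this section $P$ is the part of the spine between the run's first port, its *entry*, and its last port, its *exit*.

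Gluing the graphs $\Gamma_\Pi$ of the run gives a chain of cycles numbered $1,\dots,p$, with *joints* $Y_0,\dots,Y_p$. Cycle $j$ joins $Y_{j-1}$ to $Y_j$, and each joint is a union of nodes. If $p=0$, buy $P$ and do nothing else.

The geodesic $P$ cannot return to a node after crossing a tube. So it follows one side of each cycle, the *near* side, and meets every node of every joint. By (T3), it enters the other side, the *far* side, to depth at most $w$. Let $a_j$ and $b_j$ be the total lengths of the tubes on the near and far sides of cycle $j$.

Put $Y_j^+=N_{10w}(Y_j)$. In each adjacent tube this set contains all sections of depth at most $9w$, and no vertex of depth greater than $10w$. By (T3), $P$ visits $Y_0^+,\dots,Y_p^+$ in order. Let $I_j$ be its subpath from its last vertex in $Y_{j-1}^+$ to its first vertex in $Y_j^+$.

On the far side of cycle $j$, join consecutive axes by geodesics. Within the resulting walk, take a path from the axis vertex at depth $10w$ from $Y_{j-1}$ to the axis vertex at depth $10w$ from $Y_j$. This is the *body* of cycle $j$. By (N), it avoids $P$ and meets $Y_{j-1}^+\cup Y_j^+$ only at its ends.

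### Links

We join each end of each body to the spine by a *link* of bounded length.

At $Y_0$, follow the axis back to the joint, and then follow a geodesic towards the entry port of the piece containing cycle 1. Stop on reaching $P$ or on coming within distance 1 of that piece's entry base. In the latter case, buy a path of length at most $D+1$ to the port. Do the same at $Y_p$, using the exit base. These two links stay in their own pieces, and the purchases cost at most $2D+2$ per run.

Now let $0<j<p$, and let $x,x'$ be the ends of bodies $j$ and $j+1$ in $Y_j^+$. In $G[Y_j^+]$, identify the vertices of $P$ to one vertex $o$. By (N), every vertex of this graph is at bounded distance from $o$. Add a new vertex adjacent to $x$ and $x'$, and double every bridge that separated $\{x,x'\}$ from $o$. Menger's theorem and Lemma 4 give one of the following outcomes.

* If there was no such bridge, we obtain edge-disjoint links of bounded length from $x$ and $x'$ to $P$.
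* Otherwise, take the bridge whose side $\Lambda_j\ni x,x'$ is smallest, and let $y_j$ be its end in $\Lambda_j$. We obtain edge-disjoint paths in $\Lambda_j$ from $x$ and $x'$ to $y_j$, and a path $T_j$ from $y_j$ across the bridge to $P$, all of bounded length. The two links then share the *tail* $T_j$.

In the second case, with depth measured from $Y_j$:

* **(S)** $\Lambda_j$ has no vertex of depth at least $9w$ in a near tube, and $Y_j^+\setminus\Lambda_j$ has no such vertex in a far tube.

To see this, note that $\Lambda_j$ is connected and contains $x,x'$. So it meets the sections of depth $3w$ and $7w$ in both far tubes. The spine meets those sections in both near tubes. Moreover, every vertex of $Y_j^+\setminus\Lambda_j$ is joined to $P$ within that set. If (S) failed, both sides of the bridge would therefore meet both of these sections in some tube. Geodesics of length at most $w$ would then give two different edges between the sides, a contradiction.

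Let $W_j$ consist of body $j$ and its two links, directed from $Y_{j-1}$ to $Y_j$. Let $b$ be an absolute bound on the lengths of links. Since $P$ is a geodesic and each piece has boundedly many nodes, each of bounded diameter,
$$a_j\le b_j+O(1),\qquad |I_j|\ge a_j-20w,\qquad |W_j|\le b_j+O(1).\tag{3}$$
For the same reason, the part of the spine in one piece has length at most $\sum a_j+O(1)$, summed over the cycles of that piece.

### Colouring

Let $C_1>b$ be a large absolute constant. The constants above do not depend on $C_1$. Give the edges of $P$ distinct own colours, regarding those outside the paths $I_j$ as bought. After contracting the edges bought so far in this run, $I_j$ and $W_j$ have the same ends, which we call $o_{j-1}$ and $o_j$.

If $|W_j|\le C_1+2b+100w$, discard $W_j$ and put $c_j=0$. Otherwise *retain* it, and put
$$c_j=\max\{0,\lceil(|W_j|-|I_j|-C_1)/2\rceil\}.$$
Call a retained cycle *balanced* if $c_j=0$, and *unbalanced* otherwise. Divide a retained $W_j$ into three parts:

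* its *last part*, of $c_j$ edges, which receives new own colours;
* the preceding $C_1$ edges, which form a path $Z_j$;
* its *first part*, which has at most $|I_j|+c_j$ and at least $b+50w$ edges.

Traverse the cycle forwards along $I_j$ and then backwards along $W_j$. After $Z_j$, colour the first part by repeating the initial colours of this traversal, in the same order.

If two retained paths $W_j,W_{j+1}$ share a tail $T_j$, remove its edges from $Z_j$ and cancel the colours just assigned to it. Buy the tail if either cycle is unbalanced. Otherwise call it a *free tail*.

The paths $Z_j$ and the free tails are the *free paths*. They are pairwise edge-disjoint. Colour each injectively, using one of two *$Z$-palettes* for $Z_j$ and one of two *tail palettes* for $T_j$, according to the parity of $j$. These four palettes are common to all runs. By Lemma 2(a), each retained cycle $I_j\cup W_j$ is rainbow connected.

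### Cost

A piece with no unbalanced cycle is charged only for its spine edges, one for each paying base.

A piece with an unbalanced cycle is also charged for its numbers $c_j$, and for the tails bought at its unbalanced cycles. By (3),
$$a_j+c_j\le\tfrac12(a_j+b_j)+O(1)$$
for every cycle, and the right side can be decreased by $C_1/2$ for an unbalanced cycle. By (T1), the charge to this piece is at most $\mu_\Pi-C_1/2+O(1)$. Fix $C_1$ so large that this is at most $\mu_\Pi$.

Consecutive runs in a corridor are separated by a non-leaf piece of type (I). Its saving of $R$ covers the additional $2D+2$ colours of one run. A leaf of type (I) saves $R$ against its tubes, and a leaf of type (II) saves $R$ against its paying bases. By (P), and since $2D+2+2\rho+4\le4D$, all corridors together use at most
$$\mu(V\setminus\Omega')+4D\nu-R\lambda\tag{4}$$
own colours.

### Rainbow paths

The *good vertices* of a run are the vertices of its edges that have own colours. They include the ends of all its free paths.

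**Lemma 11.**

1. *Every good vertex has a rainbow path to the entry that uses no $Z$-palette and at most one tail palette.*
2. *Given either tail palette, every good vertex has rainbow paths to the entry and to the exit that avoid this palette.*
3. *Any two good vertices of the run are joined by a rainbow path.*

*These statements remain true if the free paths are replaced by other paths with the same ends, edge-disjoint from each other and from the rest of the gadget, and coloured injectively from the same palettes.*

*Proof.* For statements 1 and 2, vertices of the spine use the spine.

An unbalanced cycle $j$ has no free tail. A good vertex on it reaches $o_{j-1}$ along the arc avoiding $Z_j$, which is rainbow. It reaches $o_j$ by Lemma 2(a). In both cases continue along the spine.

If cycle $j$ is balanced, then $W_j$ is rainbow. Its good vertices other than $o_j$ lie in its first part, provided we regard $y_j$ as a vertex of $W_{j+1}$ when $T_j$ is free. Following $W_j$ backwards and then following the spine proves statement 1.

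For statement 2, follow $W_j$ in the required direction. On reaching the beginning of a free tail with the forbidden palette, continue instead along the adjacent path $W_{j-1}$ or $W_{j+1}$ to its other end. The adjacent cycle is balanced, and it has different own colours and the other $Z$-palette. A free tail at its other end has the other tail palette. Then continue along the spine.

For statement 3, two vertices on one cycle are already connected. Let $v$ lie on cycle $j$ and $v'$ on cycle $l>j$. Take the path of statement 1 from $v'$ as far as $o_{l-1}$. If $l=j+1$, take a rainbow path in cycle $j$ from $v$ to $o_j$. The two paths can share a colour only on a common edge of $T_j$, so their union contains the required path. If $l\ge j+2$, use statement 2 from $v$ towards the exit, avoiding the tail palette used by $v'$. This path joins the spine no later than $o_{j+1}$, and we follow it to $o_{l-1}$.

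The argument uses only the ends and the palettes of the free paths, which proves the final assertion. ∎

## 8. Proof of the theorem

By (2), (4), $\nu\le\sigma$ and Lemma 8, the total number of own colours is at most
$$\frac nk-\varepsilon r+6D\sigma-R\lambda\le\frac nk+R.\tag{5}$$

Let $S$ consist of the ports, the vertices of all cores, handles and bought edges, and the good vertices of all runs. Every coloured edge outside the free paths has both ends in $S$. Apart from bought edges, different gadgets are edge-disjoint.

**Every vertex is at bounded distance from $S$.** The set $S$ contains $V(B)\cap\Omega$. Every vertex of a minor piece is at bounded distance from a port, a coloured axis, the spine of a run, or some $W_j$, because nodes and sections have bounded diameter. Discarded paths $W_j$ and free paths have bounded length. The assertion now follows from $N_{R+D}(B)=V$.

**Condition (H) holds for the free paths.** For a retained cycle $j$, define its *moat* to be the sections of depth $20w,\dots,30w$, measured from $Y_{j-1}$, in its first near tube and its first far tube. No free path meets a moat. The set $S$ meets every section of a moat, through the spine or the first part of $W_j$.

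A path in $G-S$ that crosses a moat meets depths $22w$ and $28w$ of one of its tubes. From these two vertices there are disjoint paths to $S$ of length at most $w$, inside the moat. So it suffices to show that a path in $G-S$ between different free paths crosses a moat.

The moat of a cycle separates that cycle's free paths from $s$. It also separates them from the free paths of every other cycle that does not come after it in the tree order. This handles free paths belonging to different cycles.

It remains to consider $Z_j$ and a free tail $T_j$. Let $O$ consist of $\Lambda_j$ and the vertices outside $Y_j^+$ that lie on the far sides of cycles $j$ and $j+1$ between their two moats. Then $Z_j$ lies in $O$, and $T_j-y_j$ avoids $O$. By (S), every edge leaving $O$ is either the bridge at $y_j\in S$ or leads into one of these moats. So a path from $Z_j$ to $T_j$ in $G-S$ crosses a moat. This proves (H).

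If $k\ge4$, apply Lemma 5 and colour the new free paths from their palettes, enlarged to a bounded size. New edges have an end outside $S$, so they had not been coloured before. If $k=3$, there are no smooth edges, hence no tubes of pieces and no free paths, and no change is needed. In both cases, writing $\mathcal Z'$ for the final family of free paths,
$$G^*=(G-E(\mathcal Z'))/S$$
is connected and bridgeless and has bounded radius.

**Any two vertices of $S$ are joined by a rainbow path.** First consider core vertices, ports and good vertices. Pairs in one gadget are covered by Lemmas 2 and 11.

For vertices in different gadgets, follow the tree of gadgets. Each intermediate gadget is crossed between two ports using only its own colours, through its core or along its spine. At least one of the two end gadgets is left through its entry. If that gadget is a run, use Lemma 11(1) there. If the other end gadget is a run, use Lemma 11(2) there, avoiding any tail palette already used. No colour is repeated.

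Now identify all these vertices. By Lemma 2(b), the handles form a rainbow connected graph, on colours not used by the paths above. A rainbow path in this graph passes through the identified vertex at most once, and that passage can be filled by one of the paths above. Every remaining vertex of $S$ is joined by bought edges to a vertex already considered. This proves the assertion.

**Completion.** The non-loop edges of $G^*$ are still uncoloured. By the multigraph form of Lemma 1, one further bounded palette makes $G^*$ rainbow connected. A rainbow path in $G^*$ passes through the root at most once, and that passage can be filled by a rainbow path between two vertices of $S$. Give any remaining edges an arbitrary existing colour.

The graph $G$ is now rainbow connected. By (5), we have used at most $n/k+R$ own colours, together with boundedly many palette colours. ∎
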